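# Deterministic Distributed Shortest Paths Without Blocker Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agarwal and Ramachandran gave deterministic CONGEST algorithms for exact all-pairs and $k$-source shortest paths with moderate non-negative integer weights. Their proof combines an intricate pipelining algorithm, consistent collections of trees, and a distributed greedy construction of a blocker set. We give a short, self-contained proof of all four of their bounds. Short paths are handled by Bellman–Ford with a one-line scheduling rule, and long paths by Dijkstra's algorithm moving $h$ hops at a time. The proof also removes the logarithmic factors from the all-pairs bounds and improves one of the $k$-source bounds polynomially.

## 1. Introduction

### The problem

Let $G=(V,E)$ be a directed graph on $n\ge2$ nodes, with non-negative integer weights $w$ of $O(\log n)$ bits. Zero weights are allowed. An undirected edge is treated as two opposite edges.

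The *network* is the underlying undirected graph, which is connected. In one round of the CONGEST model, each node may send an $O(\log n)$-bit message over each incident link.

In the *$k$-source problem* ($k$-SSP), every node must learn its distance from each of $k$ given sources, and the last edge of a shortest path. The case $k=n$ is APSP.

Throughout, the integer $\lambda\ge1$ bounds the edge weights, and the integer $\Delta\ge1$ bounds the finite distances from the sources. As in [2], the nodes know these parameters. We may assume $\Delta\le n\lambda$. Logarithms are to base 2.

**Theorem 1** (Agarwal and Ramachandran [2, Theorems 1.3 and 1.4]). *There are deterministic algorithms with the following round bounds.*

| | *weights at most $\lambda$* | *distances at most $\Delta$* |
|---|---|---|
| APSP | $O(\lambda^{1/4}n^{5/4}\log^{1/2}n)$ | $O(n(\Delta\log^2 n)^{1/3})$ |
| $k$-SSP | $O(\lambda^{1/4}nk^{1/4}\log^{1/2}n)$ | $O(n+(\Delta kn^2\log^2n)^{1/3})$ |

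The last bound is printed in [2] without the additive $n$. That term matters only when the printed bound is $o(n)$, and then it is necessary. To see this, take a path starting at a source, whose first edge has weight 0 or 1 and whose other edges have weight 0. The far end needs $\Omega(n)$ rounds to learn its distance.

### Previous work

The only proof of Theorem 1 that I know is the original one [1, 2], published in [3]. It has four parts:

1. A pipelined algorithm for hop-bounded paths [1]. It maintains lists with insertion and eviction rules, and is analysed through more than ten lemmas and observations.
2. The construction of a *consistent* collection of hop-bounded shortest-path trees [2].
3. The greedy construction of a *blocker set*, which meets all long paths in those trees [2, 5]. It uses separate procedures to compute scores, to update them at ancestors, and to update them at descendants.
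4. A Bellman–Ford run and a broadcast from every blocker [5].

For arbitrary non-negative weights, deterministic APSP was solved in $O(n^{3/2}\sqrt{\log n})$ rounds by Agarwal, Ramachandran, King and Pontecorvi [5], and later in $\tilde O(n^{4/3})$ rounds by Agarwal and Ramachandran [4]. Agarwal [6] gave an $\tilde O(n)$ bound for $k\le\sqrt n$ sources. All of these results use blocker sets, and none implies Theorem 1 for small weights.

With randomization, Huang, Nanongkai and Saranurak [10] solved $k$-SSP in $\tilde O(n^{3/4}k^{1/2}+n)$ rounds, and Bernstein and Nanongkai [9] solved APSP in $\tilde O(n)$ rounds.

### What is new

We prove the following theorem, from which Theorem 1 follows in a few lines.

**Theorem 2.** *Let $T=\min\{\lambda^{1/4}n^{3/4}k^{1/2},\ (\Delta kn^2)^{1/3}\}$. There are deterministic algorithms for*

* *(a) APSP in $O(\min\{\lambda^{1/4}n^{5/4},\ n\Delta^{1/3}\})$ rounds;*
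* *(b) $k$-SSP in $O(T+n\log n)$ rounds;*
* *(c) $k$-SSP in $O(n+\sqrt{\Delta kn})$ rounds.*

Part (a) removes the logarithms from the APSP bounds. Apart from its additive term, part (b) removes them from the $k$-SSP bounds, and gains a further factor $(n/k)^{1/4}$ in the bound involving $\lambda$. Part (c) is due to [1] and is reproved here.

The main contribution is the simpler proof. Part 1 above is replaced by Lemma 3, whose timing analysis is a single induction. Parts 2–4 are replaced by Lemma 5, which repeats one step and counts disjoint paths. These two lemmas are the whole proof for APSP. For fewer sources we add textbook ball growing (Lemma 4).

Several ideas are borrowed. Keys that mix weight and hop count, and the use of deliberately non-optimal entries, come from [1]. The rule "send the smallest unsent entry" and its analysis by ranks are due to Lenzen and Peleg [11]. Ball growing is due to Awerbuch [7] and Awerbuch and Peleg [8]. No result of these papers is assumed.

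## 2. Conventions

We use three standard facts (see [12]).

* In $O(n)$ rounds one can build a rooted spanning tree of the network and tell every node the list of sources.
* On a rooted tree of depth $r$, one can compute $m$ minima or sums, and announce them to the whole tree, in $O(m+r)$ rounds.
* After $H$ rounds of Bellman–Ford from a source, each node knows the least length of a path from that source with at most $H$ edges.

Give each edge $e$ the *length* $\ell(e)=(w(e),1)$. Pairs are added coordinatewise and compared lexicographically. Their coordinates are called *weight* and *hop count*.

From now on, "shortest" refers to $\ell$. Let $\delta(u,v)$ be the length of a shortest path from $u$ to $v$, or $\infty$ if there is none. Its weight is the ordinary distance, so it suffices to compute $\delta$. All edge lengths are positive, so one final exchange of values between neighbours, taking $O(k)$ rounds, gives shortest-path trees.

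Every number sent below is polynomially bounded in $n$, and so fits in a message.

## 3. Short paths

**Lemma 3.** *Let $R\ge1$ and $1\le H\le2n$ be integers, and take any $k$ sources. In $O(n+\sqrt{kRH})$ rounds, every node $v$ can learn, for every source $s$, a value $L(s,v)\ge\delta(s,v)$. Equality holds whenever $\delta(s,v)$ has weight at most $R$ and hop count at most $H$.*

*Proof.* If $R\ge kH$, run $H$ rounds of Bellman–Ford from each source in turn. This takes $kH\le\sqrt{kRH}$ rounds. Otherwise put $g=\lceil\sqrt{kH/R}\,\rceil$, so that $gR$ and $kH/g$ are both $O(\sqrt{kRH})$.

**Algorithm.** A pair $(d,j)$ has *key* $gd+j$ and *block* $\lfloor j/g\rfloor$. Within one block, the order of keys is the lexicographic order of pairs.

Each node has a register $a=(s,i)$ for each source $s$ and each integer $0\le i\le H/g$. Register names are ordered lexicographically. Register $(s,i)$ holds the least pair of block $i$ offered to the node for $s$ so far. Offers in higher blocks, which have no register, are dropped.

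Initially each source $s$ is offered $(0,0)$ for $s$. In every round, every node does the following.

* *Send.* Among the registers $a$ whose current content has not been sent, choose the one minimizing $(\text{key},a)$. Send its content and its source to all out-neighbours.
* *Receive.* If $(d,j)$ arrives for $s$ over an edge of weight $w$, the node is offered $(d+w,\ j+1)$ for $s$. If $g$ divides $j+1$, it is also offered $(d+w+1,\ j+1-g)$.

Each offer is at least $(d,j)+(w,1)$, and its key exceeds that of $(d,j)$ by exactly $gw+1$. No offer lies in an earlier block than $(d,j)$. One offer always lies in the *same* block as $(d,j)$; ensuring this is the purpose of the second offer.

**Timing.** Imagine that the algorithm runs forever. The key in a register is a non-negative integer that only decreases. So each register that is ever filled reaches a final content, which is eventually sent. Let $K_v(a)$ be the final key of register $a$ at $v$, or $\infty$ if it stays empty. The same-block offer gives

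$$K_v(b)\le K_u(b)+g\,w(u,v)+1\qquad\text{for every edge }(u,v)\text{ and register }b.\tag{1}$$

Let the *rank* $\rho_v(a)$ be the number of registers $b$ with $(K_v(b),b)\le(K_v(a),a)$. We claim:

> If $K_v(a)<\infty$, then $v$ sends the final content of $a$ by round $t=K_v(a)+\rho_v(a)$.

We use induction on $t$. First we show that the final content is present before round $t$. This is clear for an initial pair. Any other content results from a message sent by a register $a'\le a$ of an in-neighbour $u$. With $c=g\,w(u,v)+1$, we then have $K_u(a')+c\le K_v(a)$. By (1), every $b$ counted in $\rho_u(a')$ satisfies

$$(K_v(b),b)\le(K_u(b)+c,\ b)\le(K_u(a')+c,\ a')\le(K_v(a),a).$$

Hence $\rho_u(a')\le\rho_v(a)$, and so $K_u(a')+\rho_u(a')<t$. By induction, register $a'$ of $u$ sends all its messages before round $t$, as required.

Also by induction, every register of smaller rank at $v$ sends its final content before round $t$. A register of larger rank never takes priority over the final content of $a$, because its current key is at least its final key. So that content is sent in round $t$, unless it was sent earlier. This proves the claim.

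**Correctness.** Every pair offered to $v$ for $s$ is at least $\delta(s,v)$, by induction on time.

Suppose $\delta(s,v)$ has hop count at most $H$. Then it is offered to $v$, and so becomes the final content of its register. This follows by induction on the hop count, since the predecessor $u$ of $v$ on a shortest path eventually sends $\delta(s,u)$.

If, moreover, its weight is at most $R$, then its key is at most $gR+H$. There are at most $k+kH/g$ registers. By the claim, the pair is in place by round

$$gR+H+k+kH/g=O(n+\sqrt{kRH}).$$

Stop at that round. Let $L(s,v)$ be the least pair in the registers of $v$ for $s$, or $\infty$ if they are all empty. ∎

## 4. Clusters

An *$h$-cover of depth $r$* is a family of edge-disjoint rooted trees in the network, each of depth at most $r$. Their node sets are called *clusters*, and must satisfy two conditions:

* the two ends of every edge lie in a common cluster;
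* $\sum_C|C|\le n+n/h$.

A single spanning tree is an $h$-cover of depth $n$. This suffices for APSP, so the next lemma is needed only for Theorem 2(b).

**Lemma 4.** *For every integer $1\le h\le n$, an $h$-cover of depth $1+h\log n$ can be built in $O(n)$ rounds.*

*Proof.* A token walks around a spanning tree. It pauses whenever it reaches an unmarked node $p$. Let $B_i$ be the ball of radius $i$ around $p$ in the unweighted network induced by the unmarked nodes. Take the least $i\ge0$ with $|B_{i+1}|\le(1+1/h)|B_i|$. Make $B_{i+1}$ a cluster, with its breadth-first tree, and mark the nodes of $B_i$.

The marked sets partition $V$, so $\sum_C|C|\le n+n/h$. When an end of an edge is first marked, both ends belong to the current cluster. Every edge of the current tree has an end in $B_i$, so no later tree uses it. The depth bound follows from $n\ge|B_i|\ge(1+1/h)^i\ge2^{i/h}$.

To find $i$, node $p$ runs breadth-first searches of depth $1,2,4,\dots$, each time summing the layer sizes up the tree. It then announces $i$. This takes $O(i+1)$ rounds, and $i+1\le|B_i|$. So all the pauses together take $O(n)$ rounds. ∎

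## 5. Long paths

Dijkstra's algorithm repeatedly corrects the closest node whose estimate is wrong. We instead step back $h$ hops from that node and correct everything up to $2h$ hops ahead. With a single cluster, the paths along which we step back are disjoint, so $n/h$ steps suffice. Several clusters change this count only by a constant factor.

**Lemma 5.** *Let $1\le h\le n$ be an integer and let $R=\min\{\Delta,2h\lambda\}$. Given an $h$-cover of depth $r$, one can solve $k$-SSP in*

$$O\Big(n+\sqrt{nRh}+\frac nh\,(k+r)\Big)\ \text{ rounds.}$$

*Proof.* Apply Lemma 3 with $H=2h$ and with *all $n$ nodes* as sources, once in $G$ and once in $G$ with its edges reversed. This takes $O(n+\sqrt{nRh})$ rounds. For all $u,v$, node $v$ now knows a value $L(u,v)$ and node $u$ knows a value $L'(u,v)$. Both are at least $\delta(u,v)$.

Fix one of the $k$ given sources $s$, and write $\delta(v)=\delta(s,v)$. An edge $(u,v)$ is *tight* if $\delta(u)+\ell(u,v)=\delta(v)<\infty$. Tight edges form an acyclic graph. A path of tight edges from $u$ to $v$ is a shortest path, with length $\delta(v)-\delta(u)$ and weight at most $\Delta$. If it has at most $2h$ edges, its weight is also at most $2h\lambda$. Therefore

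$$L(u,v)=L'(u,v)=\delta(v)-\delta(u)\quad\text{if a tight path of at most }2h\text{ edges leads from }u\text{ to }v.\tag{2}$$

**Algorithm.** Each node keeps an estimate $x(v)$, initially $L(s,v)$. Repeat the following step $\lfloor4n/h\rfloor$ times.

1. Every node sends its estimate to its out-neighbours. Node $v$ computes $y(v)=\min_{(u,v)\in E}\big(x(u)+\ell(u,v)\big)$, and is a *candidate* if $y(v)<x(v)$.
2. Each cluster $C$ selects its candidate $v$ with least $y(v)$, and announces $v$ and $y(v)$ to its nodes.
3. A node $u\in C$ is *eligible* if $x(u)+L'(u,v)=y(v)$ and $L'(u,v)$ has hop count at most $h$. The cluster selects an eligible $u$ for which this hop count is largest, and announces $u$ and $x(u)$.
4. Every $z\in C$ replaces $x(z)$ by $\min\{x(z),\ x(u)+L(u,z)\}$.

Ties are broken by identifier. A cluster with nothing to select is idle. Estimates change only at the end of a step.

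The trees are edge-disjoint, so all clusters work in parallel. One step for all $k$ sources needs $k$ messages per edge and two batches of $k$ minima per tree. It therefore takes $O(k+r)$ rounds, which gives the stated bound.

**Correctness.** Estimates never increase. By the triangle inequality, $x(v)$ and $y(v)$ are always at least $\delta(v)$. Call $v$ *right* if $x(v)=\delta(v)$, and *wrong* otherwise. It remains to show that, however long we continue, at most $4n/h$ steps begin with a wrong node.

Consider such a step. Every candidate is wrong. A wrong node $v^*$ with least $\delta(v^*)$ is a candidate with $y(v^*)=\delta(v^*)$, because its predecessor on a shortest path is right. Let $v$ be the candidate with least $y(v)$ in the whole network, with ties broken as above. Then

$$\delta(v)\le y(v)\le y(v^*)=\delta(v^*)\le\delta(v).$$

So $y(v)=\delta(v)$, and every node $u$ with $\delta(u)<\delta(v)$ is right.

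Choose a tight edge into $v$, and a cluster $C$ containing both its ends. This cluster selects $v$. A node $u\in C$ is then eligible exactly when a tight path with between 1 and $h$ edges leads from $u$ to $v$. Indeed, the start of such a path is right, so it is eligible by (2). Conversely, an eligible $u$ satisfies

$$\delta(v)=x(u)+L'(u,v)\ge\delta(u)+\delta(u,v)\ge\delta(v).$$

This forces $u$ to be right (so $u\ne v$), $L'(u,v)$ to equal $\delta(u,v)$, and a shortest path from $u$ to $v$ to be tight.

By the choice of $C$, an eligible node exists. Let $u$ be the one selected, and let $P$ be a tight path from $u$ to $v$. It has at most $h$ edges. We *assign* $P$ to $C$, and make two observations.

*(i) Paths assigned to the same cluster are node-disjoint.* Suppose a path assigned to $C$ in a later step, ending at $v'\in C$, meets $P$. Then a tight path of at most $2h$ edges leads from $u$ to $v'$. Since $u$ is right, (2) shows that the present step makes $v'$ right. But $v'$ is wrong at the start of the later step, a contradiction.

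Call a node *shared* if it lies in more than one cluster.

*(ii) The path $P$ contains a shared node of $C$, or consists of $h+1$ nodes of $C$.* Suppose it contains no shared node of $C$. All neighbours of an unshared node of $C$ lie in $C$. Walking back from $v$, we see that $P$ lies in $C$, and so do all neighbours of $u$. Also $u\ne s$, since otherwise the initial estimate of $v$ would have been right by (2). So some tight edge enters $u$, and its tail lies in $C$. If $P$ had fewer than $h$ edges, that tail would be eligible with a larger hop count than $u$, a contradiction.

By (i) and (ii), at most $|C|/h+\sigma_C$ paths are assigned to $C$, where $\sigma_C$ is its number of shared nodes. A node lying in $m\ge2$ clusters contributes $m\le2(m-1)$ to $\sum_C\sigma_C$. Hence

$$\sum_C\sigma_C\le2\Big(\sum_C|C|-n\Big)\le\frac{2n}{h}.$$

Also $\sum_C|C|/h\le2n/h$. So at most $4n/h$ paths are assigned in total, one for each step that begins with a wrong node. ∎

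## 6. Proofs of the theorems

**Proof of Theorem 2.** Part (c) is Lemma 3 with $R=\Delta$ and $H=n$.

For (a) and (b), if $T>kn$, run Bellman–Ford from each source in turn, in $O(kn)$ rounds. Otherwise put $h=\lfloor kn/T\rfloor$. Since $k\le T\le kn$, we have $1\le h\le n$ and $kn/h\le2T$. With $R=\min\{\Delta,2h\lambda\}$, there are two cases:

* if $T=\lambda^{1/4}n^{3/4}k^{1/2}$, then $\sqrt{nRh}\le\sqrt{2\lambda n}\cdot kn/T=\sqrt2\,T$;
* if $T=(\Delta kn^2)^{1/3}$, then $\sqrt{nRh}\le\sqrt{\Delta kn^2/T}=T$.

So Lemma 5 takes $O(n+T+rn/h)$ rounds.

For (a), use a single spanning tree. Here $r=n=k\le T$, so the total is $O(T)$. For (b), use Lemma 4, which gives $rn/h=O(n\log n)$. ∎

**Proof of Theorem 1.** The APSP bounds follow from Theorem 2(a). For $k$-SSP, let $A$ be either of

$$A_1=\lambda^{1/4}nk^{1/4}\log^{1/2}n,\qquad A_2=(\Delta kn^2\log^2n)^{1/3}.$$

Since $A_1\ge n$, it suffices in both cases to achieve $O(n+A)$ rounds.

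We have $T\le A$, because $k\le n$. So if $A\ge n\log n$, Theorem 2(b) gives the bound. If $A<n\log n$, Theorem 2(c) gives it, because in the two respective cases

$$\sqrt{\Delta kn}\le n\sqrt{\lambda k}=\frac{A_1^2}{n\log n}\le A_1,
\qquad
\sqrt{\Delta kn}=A_2\sqrt{\frac{A_2}{n\log^2n}}\le A_2.\qquad∎$$
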